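\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

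\title[The Lichnerowicz Conjecture on Hilbert Manifolds]
{On the Lichnerowicz Conjecture\\ and Invariant Complete Metrics on Hilbert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lichnerowicz conjecture, proved in finite dimensions by Ferrand and Obata,
says that the sphere and Euclidean space are the only Riemannian manifolds
whose conformal group preserves no metric in the conformal class. We settle the
corresponding question for Hilbert manifolds, where the answer depends on the
regularity of the invariant metric.

Our first main result is that the conjecture holds in class $C^{1,1}$. Unless a
connected Hilbert manifold with a smooth strong metric is conformal to the
Hilbert sphere or to Hilbert space, its conformal group preserves a complete
conformal metric of class $C^{1,1}$.

Our second main result is that the conjecture fails in class $C^2$. Every
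connected separable infinite-dimensional Hilbert manifold carries
counterexamples, which may be chosen flat or chosen not to be locally
conformally flat.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Context}

The conformal group of a Riemannian manifold is called \emph{essential} if it
preserves no metric in the conformal class. This is the case for the round
sphere and for Euclidean space, since both have dilations. The Lichnerowicz
conjecture asserts that there is no other connected example. The compact case
was proved by Lelong-Ferrand~\cite{Ferrand71} and, for connected groups, by
Obata~\cite{Obata}. After work of Alekseevskii~\cite{Alekseevskii}, the general
case was proved by Ferrand~\cite{Ferrand96}, and other proofs were found by
Schoen~\cite{Schoen} and Frances~\cite{Frances}. The theorem has become a model
for the study of geometric structures with large automorphism groups;
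see~\cite{Melnick}.

The statement makes sense for strong Riemannian metrics on Hilbert manifolds,
and parts of conformal geometry are known to extend to that setting.
Nevanlinna~\cite{Nevanlinna} proved Liouville's theorem in Hilbert space.
Biliotti and Mercuri~\cite{BM} showed that on a separable Hilbert manifold
every conformal class contains a complete metric, extending a theorem of Nomizu
and Ozeki~\cite{NO}. The metric they obtain has no invariance property. To our
knowledge, no form of the Ferrand--Obata theorem has been established in
infinite dimensions.

Each of the proofs of the general theorem depends on finite dimensionality.
Ferrand uses conformal capacities, and hence a volume. Schoen uses the
conformal Laplacian. Frances uses the normal Cartan connection, whose
construction involves traces of the curvature. A Hilbert manifold has no volume
and no Laplacian, and these traces need not exist. All three proofs also
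extract convergent subsequences by local compactness.

The closest precedent for our construction is the work of Kulkarni and
Pinkall~\cite{KP}. Using maximal round balls, they attach a canonical $C^{1,1}$
metric to a finite-dimensional conformally flat manifold of hyperbolic type.

\subsection*{Main results}

Let $\cH$ be a real Hilbert space and let $\bS$ be the unit sphere of
$\cH\oplus\bR$. We write $\Conf(\cM,g)$ for the group of smooth conformal
diffeomorphisms of $(\cM,g)$. A conformal metric $Fg$ is \emph{of class
$C^{1,1}$} if the positive function $F$ has a locally Lipschitz differential.
Completeness always means metric completeness.

\begin{theorem}[=Theorem~\ref{thm:rigidity}]\label{thm:intro-rigidity}
Let $\cM$ be a connected manifold modeled on $\cH$, where
$4\le\dim\cH\le\infty$, and let $g$ be a smooth strong Riemannian metric on
$\cM$. Then exactly one of the following holds:
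\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\cM,g)$ is conformally diffeomorphic to $\bS$ or to $\cH$;
\item $\Conf(\cM,g)$ preserves a complete conformal metric of class $C^{1,1}$.
\end{enumerate}
\end{theorem}

We assume neither separability, nor completeness of $g$, nor any curvature
bound. In finite dimensions, (ii) implies that the group acts properly, and
averaging then produces a smooth invariant metric. Thus
Theorem~\ref{thm:intro-rigidity} contains the Ferrand--Obata theorem in
dimensions at least four. In infinite dimensions the last step is impossible,
and the regularity $C^{1,1}$ is sharp.

\begin{theorem}[=Theorem~\ref{thm:flexibility}]\label{thm:intro-flexibility}
Let $\cM$ be a connected separable infinite-dimensional Hilbert manifold. There
are smooth strong metrics $g_1,g_2$ on $\cM$ and a finitely generated solvable
group $\Gamma$ of diffeomorphisms, conformal for both metrics, such that:
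\begin{enumerate}[label=\textup{(\roman*)}]
\item $g_1$ is flat, and $g_2$ is not locally conformally flat;
\item neither $(\cM,g_1)$ nor $(\cM,g_2)$ is conformally diffeomorphic to $\bS$
or to $\cH$;
\item $\Gamma$ preserves no metric $Fg_i$ with $F$ twice Fr\'echet
differentiable.
\end{enumerate}
\end{theorem}

So if essentiality is defined with continuous metrics, it characterizes $\bS$
and $\cH$. If it is defined with smooth metrics, it places no restriction on
the topology, and it does not even imply local conformal flatness.

\subsection*{New mechanisms and proof ideas}

The proof of Theorem~\ref{thm:intro-rigidity} has a geometric part and an
analytic part. Neither uses compactness, and all constants are independent of
the dimension.

\smallskip
\noindent\emph{Almost flat charts and thin necks.}
Defining a conformal factor through the largest radius on which the geometry is
controlled is an idea of Nomizu and Ozeki~\cite{NO}. On Hilbert manifolds it is
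used in~\cite{BM} and, with bounds on derivatives, by
Maier~\cite[Section~3]{Maier}. To obtain a conformally natural radius, we
consider all balls on which \emph{some} conformal metric is almost Euclidean.
These replace the round balls of~\cite{KP}. The difficulty is to compare two of
them. We show that a transition map with a large logarithmic second derivative
behaves like an inversion in a very small sphere, so that the two balls meet
along a thin neck and together cover $\cM$. The diameter of $\cM$, measured by
its Weyl curvature, is then small. For a suitable tolerance in the definition
of the balls, this leaves only the sphere.

\smallskip
\noindent\emph{Regularization by barriers and envelopes.}
The radius is a supremum, and we have to regularize it without averaging over
the group and without partitions of unity. Lasry--Lions
regularization~\cite{LL} needs a Hilbert norm, and its use on manifolds,
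as in Bernard's proof of Ilmanen's insertion lemma~\cite{Bernard}, depends on a
choice of charts. We instead impose semiconvexity in all charts at once, with a
barrier that makes each condition inactive near the edge of its chart. We then
take lower and upper envelopes alternately. Convex envelopes inherit one-sided
second-order bounds, as is familiar from~\cite{KK}. An approximate form of this
principle shows that the gap between our envelopes decreases geometrically,
while the loss in the constants is summable.

\smallskip
\noindent\emph{Integer-valued functions.}
Theorem~\ref{thm:intro-flexibility} uses the closed subgroup of integer-valued
functions in $L^2(\bR)$. On a bounded interval, this is Hofmann's example of an
arcwise connected group with trivial Lie algebra; see~\cite{Neeb}. Functions
invariant under this group can be $C^{1,1}$ and nonconstant, but they are
locally constant as soon as they are twice differentiable. A related threshold
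in approximation theory is due to Nemirovskii and Semenov~\cite{NS}. On the
whole line the subgroup is also preserved by a strict homothety, and a constant
conformal factor is incompatible with that symmetry.

\subsection*{Further directions}

\noindent\emph{One-parameter groups.}
The group in Theorem~\ref{thm:intro-flexibility} has three generators. We do
not know whether, outside the two models, a single conformal diffeomorphism or
a smooth conformal flow always preserves a smooth conformal metric.

\smallskip
\noindent\emph{Analytic metrics.}
The metric $g_2$ is flat on a nonempty open set. Our results leave open whether
a real-analytic counterexample must be locally conformally flat.

\subsection*{Overview of the article}

Section~\ref{s:prelim} collects the local conformal geometry that we need, in a
form free of traces. Section~\ref{s:rigidity} proves
Theorem~\ref{thm:intro-rigidity}, by constructing an invariant atlas and then
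regularizing its scale. Section~\ref{s:flexibility} proves
Theorem~\ref{thm:intro-flexibility} and is independent of
Section~\ref{s:rigidity}.

\section{Preliminaries: Conformal Geometry on Hilbert Manifolds}\label{s:prelim}

Throughout, $4\le\dim\cH\le\infty$. Manifolds are smooth, metrizable and without
boundary. A smooth metric is \emph{strong} if in charts it is given by a
norm-smooth field of positive, boundedly invertible operators. We refer
to~\cite{Lang} for its Levi-Civita connection and curvature, and for the
Frobenius theorem.

We write $g_0=\ip{\cdot}{\cdot}$ for the flat metric of $\cH$, $B(a,t)$ for open
balls, and $B_t=B(0,t)$. Tensors carry their operator norms, written
$\norm{\cdot}$ for $g_0$ and $|\cdot|_g$ for another metric $g$. The $C^k$ norm
of a map is the supremum of the norms of its derivatives of order at most $k$.

Put $R_g(a,b,c,d)=g(R_g(a,b)c,d)$, with the sign for which $R_g(a,b,b,a)$ is the
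sectional curvature of an orthonormal pair. For a bounded symmetric bilinear
form $P$, let
\[
(g\wedge P)(a,b,c,d)=P(a,d)g(b,c)+P(b,c)g(a,d)-P(a,c)g(b,d)-P(b,d)g(a,c).
\]
If the $e_i$ are orthonormal, then
$k_{ij}:=(g\wedge P)(e_i,e_j,e_j,e_i)=P(e_i,e_i)+P(e_j,e_j)$ for $i\ne j$. Hence
$2P(e_1,e_1)=k_{12}+k_{13}-k_{23}$, and
\begin{equation}\label{eq:wedge}
|P|_g\le\tfrac32|g\wedge P|_g .
\end{equation}
Let $g'=\sigma^{-2}g$ and $\xi=d\log\sigma$. The Koszul formula gives, exactly
as in finite dimensions~\cite[1.159]{Besse},
\begin{gather}
\nabla'_XY=\nabla_XY-\xi(X)Y-\xi(Y)X+g(X,Y)\xi^\sharp,\label{eq:connection}\\
\sigma^2R_{g'}=R_g+g\wedge T,\qquad
T:=\nabla\xi+\xi\otimes\xi-\tfrac12|\xi|_g^2\,g .\label{eq:curvature}
\end{gather}

\begin{definition}[Weyl norm and Weyl diameter]
The \emph{Weyl norm} of $g$ is $W_g(x):=\inf_P|R_g(x)-g_x\wedge P|_g$. The
\emph{Weyl length} of a path $z$ is $\int\sqrt{W_g(z)}\,|\dot z|_g\,dt$. For
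connected $\cM$, the \emph{Weyl diameter} $\Delta\in[0,\infty]$ is the diameter
of $\cM$ for the associated pseudo-distance.
\end{definition}

The square root of the operator field representing $g$ gives local isometric
trivializations of $T\cM$. In such a trivialization, $W_g$ is the distance from
$R_g$ to a fixed subspace, which is closed by~\eqref{eq:wedge}. So $W_g$ is
continuous. By~\eqref{eq:curvature}, $W_{g'}=\sigma^2W_g$, and Weyl length is
conformally invariant. If $W_g(x)>0$, the paths from $x$ that leave a small
neighborhood of $x$ have Weyl length bounded away from zero. Thus $\Delta=0$ if
and only if $W_g\equiv0$.

The Weyl--Schouten theorem remains valid. We check this using the tractor
connection of~\cite{BEG}.

\begin{lemma}[Weyl--Schouten]\label{lem:WS}
If $W_g\equiv0$, then $(\cM,g)$ is locally conformally diffeomorphic to $\cH$.
\end{lemma}

\begin{proof}
We have $R_g=g\wedge P$, and $P$ is smooth by~\eqref{eq:wedge}, applied in an
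isometric trivialization. Put
$\mathsf C(X,Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z)$. For a unit vector $E$
orthogonal to $X,Y,Z$, the second Bianchi identity in the directions $X,Y,E$,
evaluated on $(E,Z)$, reads
\[
\mathsf C(X,Y,Z)+g(Y,Z)\,\mathsf C(X,E,E)-g(X,Z)\,\mathsf C(Y,E,E)=0 .
\]
Taking $Z=Y$ gives $\mathsf C(X,Y,Y)+\mathsf C(X,E,E)=0$ for orthonormal
$X,Y,E$. Since $\dim X^\perp\ge3$, it follows that $\mathsf C(X,E,E)=0$
whenever $E\perp X$. The identity now gives $\mathsf C=0$.

Regard $P$ also as an operator, and define a connection on
$\bR\oplus T\cM\oplus\bR$ by
\[
\mathsf D_X(\sigma,Z,\mu)=
\bigl(X\sigma-g(X,Z),\ \nabla_XZ+\sigma PX-\mu X,\ X\mu+P(X,Z)\bigr).
\]
Its curvature in the directions $X,Y$ sends $(\sigma,Z,\mu)$ to
\[
\Bigl(0,\ \bigl((R_g-g\wedge P)(X,Y,Z,\cdot)+\sigma\,\mathsf C(X,Y,\cdot)\bigr)^\sharp,\
\mathsf C(X,Y,Z)\Bigr)=0 .
\]
So there is a local parallel section with value $(1,0,0)$ at any given point.
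For this section $Z=\nabla\sigma$ and $\nabla^2\sigma=\mu g-\sigma P$, and
$2\sigma\mu-|Z|_g^2$ is constant, hence zero. Thus $T=-P$
in~\eqref{eq:curvature}, and $\sigma^{-2}g$ is flat. A local parallel isometric
trivialization for this flat metric is a closed $\cH$-valued one-form, and its
primitive is a local isometry to $\cH$.
\end{proof}

We identify $\bS$ with $\cH\cup\{\infty\}$ by stereographic projection. Its
\emph{M\"obius transformations} are the maps $z\mapsto q+\lambda Oz$ and
$z\mapsto q+\lambda O(z-p)/\norm{z-p}^2$, with $\lambda>0$ and $O$ orthogonal.

\begin{theorem}[Liouville--Nevanlinna \cite{Nevanlinna}; see also \cite{Huff}]
\label{thm:liouville}
A smooth conformal local diffeomorphism from a nonempty connected open subset
of $\bS$ to $\bS$ is the restriction of a unique M\"obius transformation.
\end{theorem}

This implies \emph{unique continuation}: two conformal local diffeomorphisms
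$\Phi_1,\Phi_2$ from a connected open subset of $\bS$ to $\cM$ coincide if they
agree near one point. Indeed, near a point in the closure of the interior of
$\{\Phi_1=\Phi_2\}$, the map $\Phi_2^{-1}\Phi_1$ is M\"obius and is the identity
on a nonempty open set.

Section~\ref{s:flexibility} also uses the following classification.

\begin{theorem}[Burghelea--Kuiper, Eells--Elworthy \cite{BK,EE}]\label{thm:EE}
A separable infinite-dimensional Hilbert manifold is diffeomorphic to an open
subset of its model space. Two such manifolds are diffeomorphic if they are
homotopy equivalent.
\end{theorem}

\section{Conformal Rigidity and Invariant Complete Metrics}\label{s:rigidity}

\begin{theorem}[=Theorem~\ref{thm:intro-rigidity}]\label{thm:rigidity}
Let $\cM$ be a connected manifold modeled on $\cH$, and let $g$ be a smooth
strong Riemannian metric on $\cM$. Then exactly one of the following holds:
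\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\cM,g)$ is conformally diffeomorphic to $\bS$ or to $\cH$;
\item $\Conf(\cM,g)$ preserves a complete conformal metric of class $C^{1,1}$.
\end{enumerate}
\end{theorem}

The geometric and analytic parts of the proof are linked by the following
notion. The function $\ell_\phi$ stands for the logarithm of the size of the
chart $\phi$.

\begin{definition}[Bounded atlas]\label{def:atlas}
A \emph{bounded atlas} with constant $\Lambda\ge1$ is a set $\cA$ of pairs
$(\phi,\ell_\phi)$, where $\phi$ is a diffeomorphism from $B_3$ onto an open
subset of $\cM$ and $\ell_\phi\in C^\infty(\phi(B_3))$, such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} every point of $\cM$ is the center $\phi(0)$ of some chart, and
$\phi(\overline B_t)$ is closed in $\cM$ for all $\phi$ and all $t<3$;
\item\label{A2} for any two charts $\phi,\psi$, both $\psi^{-1}\phi$ and
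$(\ell_\psi-\ell_\phi)\circ\phi$ have $C^3$ norm at most $\Lambda$ on
$\phi^{-1}(\psi(B_3))$.
\end{enumerate}
A \emph{symmetry} of $\cA$ is a pair $(\gamma,k)$, consisting of a
diffeomorphism of $\cM$ and a smooth function on $\cM$, such that
$(\phi,\ell_\phi)\mapsto(\gamma\phi,(\ell_\phi+k)\circ\gamma^{-1})$ is a
bijection of $\cA$. For a function $u$ on a subset of $\cM$ we write
\[
u_\phi:=(u-\ell_\phi)\circ\phi .
\]
\end{definition}

\begin{proposition}[Invariant atlas]\label{prop:atlas}
Suppose that $(\cM,g)$ is conformally diffeomorphic neither to $\bS$ nor to
$\cH$. Then $\cM$ has a bounded atlas $\cA$, with a universal constant
$\Lambda$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda^{-1}g_0\le\phi^*(e^{-2\ell_\phi}g)\le\Lambda g_0$ for every
chart $\phi$;
\item if $\gamma\in\Conf(\cM,g)$ and $\gamma^*g=e^{2k}g$, then $(\gamma,k)$ is a
symmetry of $\cA$.
\end{enumerate}
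\end{proposition}

\begin{proposition}[Equivariant regularization]\label{prop:regularization}
For every bounded atlas $\cA$ there are a function $u\colon\cM\to\bR$ and a
constant $C$, depending only on $\Lambda$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every chart, $|u_\phi|\le C$ on $B_3$, and $u_\phi$ has a
$C$-Lipschitz differential on $B_{1/8}$;
\item $u\circ\gamma=u+k$ for every symmetry $(\gamma,k)$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The dilation $z\mapsto2z$ fixes $0$ and doubles every tangent vector there, so
(i) excludes (ii). Suppose that (i) fails. Take $\cA$ and $u$ from the
propositions, and put $\widehat g:=e^{-2u}g$. This metric is of class $C^{1,1}$,
because every point is the center of a chart. If $\gamma^*g=e^{2k}g$, then
$\gamma^*\widehat g=e^{-2(u+k)}e^{2k}g=\widehat g$.

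The metrics $\phi^*\widehat g=e^{-2u_\phi}\phi^*(e^{-2\ell_\phi}g)$ lie between
$c^2g_0$ and $c^{-2}g_0$ for a constant $c>0$ independent of $\phi$. Since
$\phi(\overline B_1)$ is closed, a path from $\phi(0)$ can leave $\phi(B_1)$
only through $\phi(\partial B_1)$, and then its length is at least $c$. A Cauchy
sequence eventually lies within distance $c/4$ of one of its terms, which is
the center of a chart $\phi$. Almost minimizing paths between the later terms
stay in $\phi(B_1)$. Their coordinates therefore form a Cauchy sequence in
$\overline B_1$, and the sequence converges.
\end{proof}

\begin{corollary}[Unbounded derivatives]
Suppose that $\gamma_j\in\Conf(\cM,g)$, that $x_j$ and $\gamma_j(x_j)$ both
converge in $\cM$, and that $|d\gamma_j(x_j)|_g$ tends to $0$ or to $\infty$.
Then $(\cM,g)$ is conformally diffeomorphic to $\bS$ or to $\cH$.
\end{corollary}

\begin{proof}
Otherwise $|d\gamma_j(x_j)|_g=e^{u(\gamma_j(x_j))-u(x_j)}$ would have a finite
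positive limit.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:atlas}}

In this subsection $C$ denotes universal constants, which may change from line
to line.

\subsubsection{Almost flat charts}

Let $0\le\eps\le\frac12$. An \emph{$\eps$-chart} is a diffeomorphism $\phi$ from
$B_1$ onto an open subset of $\cM$, together with a smooth function $s_\phi>0$
on its image, such that $\phi(\overline B_t)$ is closed in $\cM$ for $t<1$ and
\[
h_\phi:=\phi^*(s_\phi^{-2}g)\qquad\text{satisfies}\qquad
\norm{h_\phi-g_0}_{C^3}\le\eps .
\]
If $t>0$ and $\norm a+t\le1$, then $z\mapsto\phi(a+tz)$, with the function
$ts_\phi$, is again an $\eps$-chart: its metric at $z$ is $h_\phi(a+tz)$. We
call this operation \emph{recentering}.

For $\eps>0$, every point is the center of an $\eps$-chart. To see this, take
coordinates in which $g$ equals $g_0$ at the origin, and rescale a small ball.
The closedness condition holds once this ball lies in a closed neighborhood
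contained in the coordinate domain. If $\Delta=0$, the same is true for
$\eps=0$, by Lemma~\ref{lem:WS}.

For an ordered pair $(\phi,\psi)$ of $\eps$-charts we use the notation
\[
D:=\phi^{-1}(\psi(B_1)),\qquad f:=\psi^{-1}\phi,\qquad
\sigma:=\frac{s_\psi}{s_\phi}\circ\phi,\qquad \xi:=d\log\sigma ,
\]
and $h:=h_\phi$, $h':=f^*h_\psi=\sigma^{-2}h$. The curvatures satisfy
$|R_h|_h,|R_{h'}|_{h'}\le C\eps$. Thus, with $T$ as in~\eqref{eq:curvature} for
the pair $h,h'$, and using~\eqref{eq:wedge}, we have on $D$
\begin{equation}\label{eq:T}
\norm{df}\le2/\sigma,\qquad |T|_h\le C\eps(1+\sigma^{-2}).
\end{equation}
The closedness condition gives a \emph{continuation principle}: if a path
$z\colon[t_0,t_*]\to B_1$ lies in $D$ for $t<t_*$, and
$\sup_{t<t_*}\norm{f(z(t))}<1$, then $z(t_*)\in D$.

\subsubsection{Exclusion of thin necks}

Put $L:=1600$. The next lemma is the geometric core of the proof.

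\begin{lemma}[A thin neck closes up the manifold]\label{lem:neck}
There are universal constants $\eps_0\in(0,\frac12]$ and $C_1>0$ with the
following property. Let $\phi,\psi$ be $\eps$-charts with $\eps\le\eps_0$, and
suppose that some $a\in D$ satisfies
\[
\norm a\le\tfrac12,\qquad\norm{f(a)}\le\tfrac12,\qquad
\norm{d\sigma(a)}>L(1+\sigma(a)).
\]
Then $\Delta\le C_1\sqrt\eps$. If $\eps=0$, then $(\cM,g)$ is conformally
diffeomorphic to $\bS$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the pole field.}
Where $\xi\ne0$, define, with respect to $h$,
\[
V:=\frac{2\xi^\sharp}{|\xi|_h^2},\qquad
n:=|V|_h+|V|_{h'}=\frac{2(1+\sigma^{-1})}{|\xi|_h},
\]
and put $n=\infty$ where $\xi=0$. Then $n\colon D\to(0,\infty]$ is continuous.
In the model case of an inversion with pole $p$, one has $V(z)=z-p$. The
hypothesis gives $n(a)<1/400$. Interchanging $\phi$ and $\psi$ replaces $V$ by
$-f_*V$ and $n$ by $n\circ f^{-1}$, so this inequality is symmetric in the two
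charts.

Let $\mathsf r$ be the $h$-orthogonal reflection in $\ker\xi$. The definition of
$T$ says that $\nabla\xi^\sharp=T+\frac12|\xi|_h^2\,\mathsf r$. The derivative
of $\xi^\sharp\mapsto2\xi^\sharp/|\xi|_h^2$ is $2|\xi|_h^{-2}\,\mathsf r$.
Therefore
\[
\nabla V=\id+\tfrac12|V|_h^2\,\mathsf r\,T,
\]
and $|\nabla V-\id|_h\le C\eps n^2$ by~\eqref{eq:T}. The Christoffel symbols of
$h$ are bounded by $C\eps$, so
\begin{equation}\label{eq:dV}
\norm{dV-\id}\le C\eps\qquad\text{on the open set }D_1:=\{z\in D:n(z)<1\}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: continuation to a sphere.}
Put $\eta:=1/200$, $t_0:=\norm{V(a)}$, $p:=a-V(a)$ and $b:=f(a)$. Since
$n(a)<1/400$, we have $a\in D_1$ and
\[
t_0\le\eta,\qquad t_0/\sigma(a)\le\eta .
\]
Let $\Sigma:=\partial B(p,\frac14)\subset B_1$. We claim that $\Sigma$ lies in
the component of $D$ containing $a$, and that
\begin{equation}\label{eq:sphere}
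f(\Sigma)\subset\overline B(b,21\eta).
\end{equation}

Any given point of $\Sigma$ is the endpoint of a unit-speed path $z(t)$,
$t\ge t_0$, of the following kind. It follows the ray $z(t)=p+tV(a)/t_0$ for
$t_0\le t\le\frac14$, and then an arc of a great circle of $\Sigma$ of length at
most $\pi/4$. Write $m(t):=\norm{z(t)-p}=\min(t,\frac14)$, so that $t\le5m(t)$.

As long as the path stays in $D_1$, integrating~\eqref{eq:dV} gives
$\norm{V(z)-(z-p)}\le C\eps m$. We have $\xi=2h(V,\cdot)/|V|_h^2$. Hence, for a
sufficiently small universal $\eps_0$,
\[
|V(z)|_h\le2m,\qquad
\Bigl\lVert\xi(z)-\frac{2\ip{z-p}{\cdot}}{m^2}\Bigr\rVert\le\frac1{5m}.
\]
So $\log\sigma(z(t))$ has derivative at least $3/(2t)$ along the ray, and varies
by at most $\pi/5<\log2$ along the arc. Consequently
\[
\sigma(z(t))\ge\tfrac12\,\sigma(a)\,\bigl(m(t)/t_0\bigr)^{3/2}.
\]
This gives $n(z(t))\le2m+2m/\sigma\le\frac12+4\eta$. By~\eqref{eq:T} it also
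gives
\[
\norm{f(z(t))-b}
\le\frac{4t_0^{3/2}}{\sigma(a)}
\Bigl(\int_{t_0}^\infty s^{-3/2}\,ds+\frac\pi4\cdot4^{3/2}\Bigr)
\le\frac{4(2+\pi)t_0}{\sigma(a)}\le21\eta .
\]
If there were a first time $t_*$ with $z(t_*)\notin D_1$, the continuation
principle would give $z(t_*)\in D$, and continuity would give $n(z(t_*))<1$, a
contradiction. So the estimates hold along the whole path, and the claim
follows.

\smallskip
\noindent\textbf{Step 3: the two charts cover $\cM$.}
Step 2, applied to $(\psi,\phi)$, gives a point $q$ with $\norm{q-b}\le\eta$ and
$\psi(\partial B(q,\frac14))\subset\phi(\overline B(a,21\eta))$. Since
$22\eta<\frac14$, this inclusion and~\eqref{eq:sphere} show that
\[
\phi\bigl(\overline B(p,\tfrac14)\bigr)\cup\psi\bigl(\overline B(q,\tfrac14)\bigr)
=\phi\bigl(B(p,\tfrac14)\bigr)\cup\psi\bigl(B(q,\tfrac14)\bigr).
\]
This set is closed and open, so it is $\cM$. The two pieces meet at $\phi(a)$,
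and a straight segment in either chart has Weyl length at most $C\sqrt\eps$.
Hence $\Delta\le C_1\sqrt\eps$.

\smallskip
\noindent\textbf{Step 4: the case $\eps=0$.}
By Theorem~\ref{thm:liouville}, $f$ agrees with a M\"obius transformation $F$ on
the component of $D$ containing $a$ and $\Sigma$. Since $\xi(a)\ne0$, the map
$F$ is not a similarity, and its pole is $a-V(a)=p$. Thus $F$ maps
$\bS\setminus B(p,\frac14)$ onto the closed ball bounded by $F(\Sigma)$, which
lies in $\overline B(b,21\eta)$. Define
\[
\Phi:=\phi\ \text{ on }\overline B(p,\tfrac14),\qquad
\Phi:=\psi F\ \text{ on }\bS\setminus B(p,\tfrac14).
\]
The two formulas agree near $\Sigma$, so $\Phi\colon\bS\to\cM$ is a conformal
local diffeomorphism. Its image is open and closed, hence equal to $\cM$.

Suppose that $\Phi(z_1)=\Phi(z_2)$. By Theorem~\ref{thm:liouville} and unique
continuation, there is a M\"obius transformation $G$ with $G(z_1)=z_2$ and
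$\Phi G=\Phi$. The map $\Phi$ is injective on each of the two closed pieces, and
both contain $\Sigma$. So $G$ fixes $\Sigma$ pointwise. As $\Phi$ is locally
injective, $G$ is the identity near $\Sigma$, and hence everywhere. Thus
$z_1=z_2$.
\end{proof}

From now on $(\cM,g)$ is as in Proposition~\ref{prop:atlas}, and we fix
\[
\eps:=\min\bigl\{\eps_0,\ \Delta^2/(2C_1)^2\bigr\}.
\]
This number depends only on the conformal class. It vanishes only when
$\Delta=0$, so every point is the center of an $\eps$-chart. If $\Delta>0$,
then $C_1\sqrt\eps<\Delta$. Whether or not $\Delta$ vanishes,
Lemma~\ref{lem:neck} therefore shows that every pair of $\eps$-charts satisfies
\begin{equation}\label{eq:gradient}
\norm{d\sigma}\le L(1+\sigma)\qquad\text{on }B_{1/2}\cap f^{-1}(B_{1/2}).
\end{equation}

\begin{lemma}[Harnack estimate]\label{lem:harnack}
Put $c:=1/(66L)$. Suppose that $a\in D$, that $a,f(a)\in B_{1/4}$, and that
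$\sigma(a)\ge\frac1{16}$. Then $B(a,c)\subset D$, and on this ball
\[
\norm f<\tfrac12,\qquad\tfrac12\sigma(a)<\sigma<2\sigma(a),\qquad
\norm\xi\le33L .
\]
\end{lemma}

\begin{proof}
Follow a radius of $B(a,c)\subset B_{1/2}$. As long as it stays in $D$, with
$\norm f<\frac12$ and $\sigma>\frac12\sigma(a)$, the estimates
\eqref{eq:gradient} and~\eqref{eq:T} give $\norm\xi\le33L$ and
$\norm{df}\le64$. So $\log\sigma$ varies by at most $\frac12<\log2$, and
$\norm f\le\frac14+64c<\frac12$. By the continuation principle, none of the
three conditions can fail for a first time.
\end{proof}

\subsubsection{The conformal radius}

Define
\[
r(x):=\sup\{s_\phi(x):\phi\text{ is an $\eps$-chart with }\phi(0)=x\}\in(0,\infty].
\]
By recentering, every $\eps$-chart satisfies
\begin{equation}\label{eq:r-lower}
r\ge\tfrac12s_\phi\qquad\text{on }\phi(B_{1/2}).
\end{equation}
If $\phi$ is centered at $x$, we also have
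\begin{equation}\label{eq:r-upper}
\frac r{s_\phi}\le4\,\frac{r(x)}{s_\phi(x)}\qquad\text{on }\phi(B_c).
\end{equation}
Indeed, let $a\in B_c$ and let $\psi$ be centered at $\phi(a)$. We must show that
$\sigma(a)\le4r(x)/s_\phi(x)$. This is clear if $\sigma(a)\le1$. Otherwise
Lemma~\ref{lem:harnack} applies, and $0\in B(a,c)$. So $x\in\psi(B_{1/2})$ and
$r(x)\ge\frac12s_\psi(x)\ge\frac14\sigma(a)s_\phi(x)$.

\begin{lemma}[Finiteness of the radius]\label{lem:finite}
The function $r$ is finite everywhere.
\end{lemma}

\begin{proof}
The set $\{r<\infty\}$ is open by~\eqref{eq:r-upper}. If $\phi,\psi$ are both
centered at $x$ and $\sigma(0)\ge1$, then Lemma~\ref{lem:harnack}
and~\eqref{eq:r-lower} give $r\ge\frac14\sigma(0)s_\phi$ on $\phi(B_c)$. So
$\{r=\infty\}$ is open as well. It remains to exclude $r\equiv\infty$, and we
show that in this case $\cM$ would be conformally diffeomorphic to $\cH$.

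Since $W_g\le C\eps s_\phi^{-2}$ in each chart, $r\equiv\infty$ forces
$W_g\equiv0$. Hence $\eps=0$. Fix $x$, and choose $0$-charts $\psi_j$ centered at
$x$ such that $t_j:=s_{\psi_j}(x)$ increases to $\infty$. The maps
$\Psi_j(z):=\psi_j(z/t_j)$ have isometric differentials at $0$. After composing
with orthogonal operators, we may assume that these differentials coincide.

A M\"obius transformation that fixes $0$ with differential $\id$ is conjugate,
by the unit inversion, to a translation. It therefore has the form
\[
J_v(z)=\frac{z+\norm z^2v}{1+2\ip vz+\norm v^2\norm z^2}.
\]
We have $J_vJ_w=J_{v+w}$, and $\norm{dJ_v(z)}$ is the reciprocal of the
denominator. As germs at $0$, write $\Psi_j=\Psi_1J_{-v_j}$. For $i\ge j$, the
pair $(\psi_j,\psi_i)$ has transition germ $z\mapsto J_{v_i-v_j}(t_jz)/t_i$. So
$\sigma(0)=t_i/t_j\ge1$ and $\norm{\xi(0)}=2t_j\norm{v_i-v_j}$.
By~\eqref{eq:gradient}, $\norm{v_i-v_j}\le L/t_j$. Thus $v_j$ converges to some
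$v$, with $\norm{v-v_j}\le L/t_j$.

The map $J_{v_j-v}$ sends $B_{t_j/(4L)}$ into $B_{t_j/2}$. The embeddings
$\Psi_jJ_{v_j-v}$ of these balls all have the germ $\Psi_1J_{-v}$ at $0$. By
unique continuation, they define an injective conformal local diffeomorphism
$\Psi\colon\cH\to\cM$. It sends closed balls to closed sets, because the $\psi_j$
send closed balls in $B_{1/2}$ to closed sets.

Let $y$ lie in the closure of $\Psi(\cH)$, let $\phi$ be a $0$-chart centered at
$y$, and choose $a\in B_c$ and $z_0\in\cH$ with $\phi(a)=\Psi(z_0)$. For every
$t>0$, the map $\psi(z):=\Psi(z_0+tz)$ is a $0$-chart, and $\sigma(a)\ge1$ when
$t$ is large. Lemma~\ref{lem:harnack} gives $0\in D$, that is, $y\in\Psi(\cH)$.
So $\Psi$ is onto, contrary to our assumption on $(\cM,g)$.
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:atlas}]
Call an $\eps$-chart \emph{large} if $s_\phi\ge r/2$ at its center. By
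Lemma~\ref{lem:finite}, every point is the center of a large chart. By
\eqref{eq:r-lower} and~\eqref{eq:r-upper}, a large chart satisfies
$\frac12\le r/s_\phi\le8$ on $\phi(B_c)$. For two large charts, we therefore have
$\frac1{16}\le\sigma\le16$ on $B_c\cap f^{-1}(B_c)$. We show that $f$ and
$\log\sigma$ have universally bounded $C^3$ norms on this set.

By Lemma~\ref{lem:harnack} and~\eqref{eq:T}, the tensors $\xi$, $df$ and $T$ are
bounded. The definition of $T$ then bounds $d\xi$, the Fr\'echet derivative of
$\xi$. By~\eqref{eq:connection}, the Christoffel symbols $\Gamma_{h'}$ are
bounded in $C^1$. The transformation rule
\[
d^2f(X,Y)=df\bigl(\Gamma_{h'}(X,Y)\bigr)-(\Gamma_{h_\psi}\circ f)(df\,X,df\,Y)
\]
bounds $d^2f$ and, after one differentiation, $d^3f$. It follows that
$h\wedge T=\sigma^2f^*R_{h_\psi}-R_h$ is bounded in $C^1$. The product rule
and~\eqref{eq:wedge} bound $dT$. Finally, differentiating the definition of $T$
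bounds $d^2\xi$.

Let $\cA$ consist of the maps $B_3\ni z\mapsto\phi(cz/3)$, with the functions
$\log s_\phi$, where $\phi$ runs through all large charts. We have verified
\ref{A1} and~\ref{A2}, and (i) follows from $\norm{h_\phi-g_0}\le\frac12$.

If $\gamma^*g=e^{2k}g$ and $\phi$ is an $\eps$-chart, then $\gamma\phi$, with the
function $(e^ks_\phi)\circ\gamma^{-1}$, is an $\eps$-chart with the same metric
$h_\phi$. The same applies to $\gamma^{-1}$. Hence $r\circ\gamma=e^kr$, and
$\gamma$ permutes the large charts. This proves (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regularization}}

In this subsection charts belong to $\cA$, and constants depend only on
$\Lambda$. Continuation along segments, using \ref{A1} and~\ref{A2}, gives:
\begin{enumerate}[label=\textup{(A\arabic*)},start=3]
\item\label{A3} if $\phi(a)=\psi(b)$ with $a,b\in B_2$, then $\psi^{-1}\phi$ is
defined and $\Lambda$-Lipschitz on $B(a,1/\Lambda)$.
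\end{enumerate}

A function on an open subset of $\cH$ will be called \emph{convex} if it is
convex on every segment in that set. This is a local property. We call $F$
\emph{$m$-semiconvex} if $F+\frac m2\norm\cdot^2$ is convex. We use two
elementary facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} A convex function on $B_t$ with $|F|\le m$ is
$2m/(t-t')$-Lipschitz on $B_{t'}$, for $t'<t$. In particular, locally bounded
convex functions are continuous.
\item\label{F2} Let $F$ be convex and $l$-Lipschitz on an open ball, and let
$\tau$ be a smooth map into that ball with $\norm{d^2\tau}\le m$. Then
$F\circ\tau$ is $lm$-semiconvex. This holds because $F$ is a supremum of affine
functions of slope at most $l$.
\end{enumerate}

\subsubsection{Semiconvexity in all charts}

Put $K:=19\Lambda^2$ and define the barrier
\[
\beta(z):=\tfrac12\norm z^2+K\max\bigl(0,\norm z^2-\tfrac14\bigr)^4 .
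\]
It is of class $C^3$, with bounded derivatives on $B_3$. It equals
$\frac12\norm z^2$ on $B_{1/2}$. Its Hessian satisfies $d^2\beta\ge g_0$
everywhere, and $d^2\beta\ge Kg_0$ on a neighborhood of $\{\norm z\ge1\}$.

For an open set $U\subset\cM$ and $A>0$, let $\cS^-_A(U)$ be the set of
continuous functions $u$ on $U$ such that
\[
A\beta+u_\phi\quad\text{is convex on }B_1\cap\phi^{-1}(U)
\quad\text{for every chart }\phi .
\]
Define $\cS^+_A(U)$ in the same way, with $A\beta-u_\phi$. We call $A$ the
\emph{index}. Membership is a local property, the classes increase with $A$, and
they are stable under adding constants. The class $\cS_A^-(U)$ is stable under
locally bounded suprema, and $\cS_A^+(U)$ under locally bounded infima. For
$0\le\theta\le1$,
\begin{equation}\label{eq:convex}
(1-\theta)\cS^\pm_{A'}(U)+\theta\,\cS^\pm_{A}(U)
\subset\cS^\pm_{(1-\theta)A'+\theta A}(U).
\end{equation}
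For a chart $\psi$, put $q_\psi:=\norm{\psi^{-1}(\cdot)}^2$. If
$U\subset\psi(B_3)$, then \ref{A2} and $d^2\beta\ge g_0$ give
\begin{equation}\label{eq:quadratic}
\ell_\psi\in\cS^\pm_C(U),\qquad
\cS^\pm_A(U)+tq_\psi\subset\cS^\pm_{A+C|t|}(U)\quad(t\in\bR).
\end{equation}

Because of the barrier, these classes are almost invariant under small
translations in any chart.

\begin{lemma}[Translation estimate]\label{lem:translation}
Let $A\ge1$, and let $u\in\cS^\pm_A(\cM)$ satisfy $|u_\phi|\le A$ on $B_3$ for
every $\phi$. Fix a chart $\psi$ and a vector $y$ with $\norm y<1/\Lambda$.
Define $u^y$ on $\psi(B_1)$ by $(u^y)_\psi(z):=u_\psi(z+y)$. Then
\[
u^y\in\cS^\pm_{A(1+C\norm y)}\bigl(\psi(B_1)\bigr).
\]
\end{lemma}

\begin{proof}
Changing the signs of $u$ and of all the $\ell_\phi$ interchanges the two
classes, so we treat $\cS^-$. Fix a chart $\phi$ and put $F:=A\beta+u_\phi$.

We first show that $F$ is convex on all of $B_3$. Let $1\le\norm z<3$, and let
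$\chi$ be a chart centered at $\phi(z)$. The function
$G:=u_\chi+\frac A2\norm\cdot^2$ is convex on $B_{1/2}$ and bounded there by
$2A$. By~\ref{F1} it is $16A$-Lipschitz on $B_{1/4}$. Near $z$ we have
\[
u_\phi=G\circ\chi^{-1}\phi-\tfrac A2\norm{\chi^{-1}\phi}^2
+(\ell_\chi-\ell_\phi)\circ\phi .
\]
By \ref{F2} and~\ref{A2}, this is semiconvex with constant
$16\Lambda A+2\Lambda^2A+\Lambda\le KA$. So $F$ is convex near $z$. Hence $F$ is
convex on $B_3$, and by~\ref{F1} it is $CA$-Lipschitz on $B_2$.

Now put $f:=\psi^{-1}\phi$ and $\lambda:=(\ell_\psi-\ell_\phi)\circ\psi$.
By~\ref{A3}, the map $\tau:=f^{-1}(f(\cdot)+y)$ is defined on
$B_1\cap f^{-1}(B_1)$ and takes values in $B_2$. By~\ref{A2} and the mean value
theorem, the maps
\[
\tau-\id=\bigl(f^{-1}(\cdot+y)-f^{-1}\bigr)\circ f
\qquad\text{and}\qquad
\bigl(\lambda-\lambda(\cdot+y)\bigr)\circ f
\]
have $C^2$ norm at most $C\norm y$ on that set. The definitions give
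\[
A\beta+(u^y)_\phi
=F\circ\tau+A(\beta-\beta\circ\tau)+\bigl(\lambda-\lambda(\cdot+y)\bigr)\circ f .
\]
The first term is $CA\norm y$-semiconvex by~\ref{F2}. The other two have second
derivatives bounded by $CA\norm y$. Since $d^2\beta\ge g_0$, the sum becomes
convex after adding $CA\norm y\beta$.
\end{proof}

\subsubsection{Alternating envelopes}

\begin{lemma}[Contraction of the gap]\label{lem:gap}
There are $C_2,\rho_0>0$ with the following property. Let $A\ge1$, $\omega>0$
and $0<\rho\le\rho_0$. Let $u^\pm\in\cS^\pm_A(\cM)$ satisfy
$0\le u^+-u^-\le\omega$, and $|u^\pm_\phi|\le A$ on $B_3$ for every $\phi$. Put
$A':=A+C_2(A\rho+\omega/\rho^2)$ and
\[
v^-:=\sup\{w\in\cS^-_{A'}(\cM):w\le u^+\},\qquad
v^+:=\inf\{w\in\cS^+_{A'}(\cM):w\ge v^-\}.
\]
Then $v^\pm\in\cS^\pm_{A'}(\cM)$, $u^-\le v^-\le v^+\le u^+$, and
$v^+-v^-\le\omega/8$.
\end{lemma}

\begin{proof}
The functions $u^-$ and $u^+$ compete in the supremum and in the infimum,
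respectively. So only the last inequality needs proof. Fix $x\in\cM$ and a chart
$\psi$ centered at $x$. We require $\rho_0\le1/(2\Lambda)$ and put
$U:=\psi(B_{2\rho})$.

By Lemma~\ref{lem:translation} and~\eqref{eq:quadratic}, there is a constant
$C_3$ such that each of the following two operations raises the index on $U$ by
at most
\[
\mu:=C_3(A'\rho+\omega/\rho^2).
\]
The first is translating $u^\pm$ or $v^-$ by a vector in $B_{2\rho}$. The second
is adding $\pm\omega q_\psi/\rho^2$ to a function. Put $\theta:=1/16$, take
$C_2:=32C_3$, and require $\rho_0\le1/(32C_3)$. Then
\begin{equation}\label{eq:slack}
\mu=(C_3/C_2+C_3\rho)(A'-A)\le\theta(A'-A).
\end{equation}

For a bounded function $F$ on $B_{2\rho}$, define
\[
\cE(F):=\sup\{w_\psi(0):w\in\cS^-_{A'}(U),\ w_\psi\le F\}.
\]
This is finite: it is at most $F(0)$, and $u^-$ minus a large constant competes.
The functional $\cE$ is monotone and commutes with adding constants. It is
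concave by~\eqref{eq:convex}. Define a function $\bar u$ on $U$ by
\[
\bar u_\psi(z):=\cE\bigl(u^+_\psi(z+\cdot)\bigr).
\]
We prove three properties of $\bar u$.

\smallskip
\noindent\textbf{(a) $\bar u\in\cS^+_{A+\mu}(U)$.}
Let $\phi$ be a chart and $\zeta\in B_1\cap\phi^{-1}(U)$. Since $\cE$ commutes
with constants,
\[
\bar u_\phi(\zeta)-(A+\mu)\beta(\zeta)
=\cE\Bigl(y\mapsto\bigl((u^+)^y\bigr)_\phi(\zeta)-(A+\mu)\beta(\zeta)\Bigr).
\]
For each $y$, the expression inside is concave in $\zeta$. As $\cE$ is monotone
and concave, the left side is concave. It is also bounded, hence continuous.

\smallskip
\noindent\textbf{(b) $\bar u\ge v^--\theta\omega$ on $U$.}
For $z\in B_{2\rho}$, put $w:=(1-\theta)(v^-)^z+\theta(u^-)^z$. By
\eqref{eq:convex} and~\eqref{eq:slack}, its index is at most
$A'-\theta(A'-A)+\mu\le A'$. Moreover $w_\psi\le u^+_\psi(z+\cdot)$. So
$\bar u_\psi(z)\ge w_\psi(0)\ge v^-_\psi(z)-\theta\omega$.

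\smallskip
\noindent\textbf{(c) $\bar u(x)\le v^-(x)+\theta\omega$.}
Let $w\in\cS^-_{A'}(U)$ with $w\le u^+$. By the same count of indices,
\[
w':=(1-\theta)w+\theta u^--\omega q_\psi/\rho^2\in\cS^-_{A'}(U).
\]
Outside the closed set $\psi(\overline B_\rho)$ we have
$w'\le u^+-\omega\le u^-$. So $\max(w',u^-)$ extends by $u^-$ to an element of
$\cS^-_{A'}(\cM)$ lying below $u^+$. Hence $w'(x)\le v^-(x)$, and
\[
w(x)=w'(x)+\theta\bigl(w(x)-u^-(x)\bigr)\le v^-(x)+\theta\omega .
\]
Taking the supremum over $w$ gives (c).

\smallskip
Finally consider $w'':=\bar u+\theta\omega+\omega q_\psi/\rho^2$. By (a), it
belongs to $\cS^+_{A+2\mu}(U)\subset\cS^+_{A'}(U)$. By (b), we have $w''\ge v^-$
on $U$, and $w''\ge v^-+\omega\ge u^+$ outside $\psi(\overline B_\rho)$. So
$\min(w'',u^+)$ extends by $u^+$ to a competitor in the definition of $v^+$.
By~(c),
\[
v^+(x)\le\bar u(x)+\theta\omega\le v^-(x)+\omega/8 .\qedhere
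\]
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:regularization}]
We start from
\[
u_0^-(x):=\sup_\phi\bigl(\ell_\phi-\Lambda-\Lambda q_\phi\bigr)(x),\qquad
u_0^+(x):=\inf_\phi\bigl(\ell_\phi+\Lambda+\Lambda q_\phi\bigr)(x),
\]
where $\phi$ runs through the charts with $x\in\phi(B_3)$. Using~\ref{A2} and a
chart centered at $x$, we find
\[
\ell_\phi-2\Lambda\le u_0^-\le\ell_\phi\le u_0^+\le\ell_\phi+2\Lambda
\qquad\text{on }\phi(B_3).
\]
Again by~\ref{A2}, a chart with $q_\phi(x)\ge1$ does no better than a chart
centered at $x$. So only the charts with $x\in\phi(B_1)$ matter. Let $\chi$ be
any chart and $O:=\chi(B_{1/(2\Lambda)})$. By~\ref{A3}, if $\phi(B_1)$ meets $O$,
then $O\subset\phi(B_3)$. On $O$, each of $u_0^\pm$ is therefore the envelope of
a fixed family of functions defined on all of $O$. By~\eqref{eq:quadratic},
$u_0^\pm\in\cS^\pm_{A_0}(\cM)$ for a constant $A_0\ge2\Lambda$.

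Apply Lemma~\ref{lem:gap} repeatedly, with $\omega_j:=4\Lambda\cdot8^{-j}$ and
$\rho_j:=2^{-j}\rho_0$. We obtain $u_j^\pm\in\cS^\pm_{A_j}(\cM)$ with
\[
u_j^-\le u_{j+1}^-\le u_{j+1}^+\le u_j^+,\qquad u_j^+-u_j^-\le\omega_j,\qquad
A_{j+1}\le(1+C2^{-j})A_j+C2^{-j}.
\]
The bound $|(u_j^\pm)_\phi|\le2\Lambda\le A_j$ persists because the pairs are
nested. The indices $A_j$ are bounded by a constant $A$. Both sequences converge
uniformly to one function $u$, with $|u_\phi|\le2\Lambda$, and both $u_\phi$ and
$-u_\phi$ are $A$-semiconvex on $B_{1/2}$.

It is standard that this gives $C^{1,1}$ regularity; we recall the reason. At
each $z\in B_{1/2}$, the continuous function $u_\phi$ has a subgradient and a
supergradient. They must coincide, and their common value $p_z$ satisfies
\[
|u_\phi(z')-u_\phi(z)-\ip{p_z}{z'-z}|\le\tfrac A2\norm{z'-z}^2
\qquad(z'\in B_{1/2}).
\]
For $z,z'\in B_{1/8}$ and $\norm y=\norm{z-z'}$, apply this to the pairs
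$(z,z')$, $(z,z'+y)$ and $(z',z'+y)$. The result is
$|\ip{p_z-p_{z'}}y|\le3A\norm y^2$, which proves (i).

A symmetry $(\gamma,k)$ acts on functions by $w\mapsto(w+k)\circ\gamma^{-1}$. The
new function has the representative $w_\phi$ in the chart $\gamma\phi$. So this
action is an order-preserving bijection of each class $\cS^\pm_{A_j}(\cM)$, and
it fixes $u_0^\pm$. By the formulas of Lemma~\ref{lem:gap}, it fixes every
$u_j^\pm$, and hence $u$. This proves (ii).
\end{proof}

\section{Conformal Flexibility in the Smooth Category}\label{s:flexibility}

We now show that the invariant metric of Theorem~\ref{thm:rigidity} cannot in
general be replaced by a more regular one. In this section $\cH$ is separable
and infinite-dimensional.

\begin{theorem}[=Theorem~\ref{thm:intro-flexibility}]\label{thm:flexibility}
Let $\cM$ be a connected separable infinite-dimensional Hilbert manifold. There
are smooth strong metrics $g_1,g_2$ on $\cM$ and a finitely generated solvable
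group $\Gamma$ of diffeomorphisms, conformal for both metrics, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g_1$ is flat, and $g_2$ is not locally conformally flat;
\item neither $(\cM,g_1)$ nor $(\cM,g_2)$ is conformally diffeomorphic to $\bS$
or to $\cH$;
\item $\Gamma$ preserves no metric $Fg_i$ with $F$ twice Fr\'echet
differentiable.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:flexibility}}

\subsubsection{Construction of the model}

Let $Z\subset L^2(\bR)$ be the closed subgroup of integer-valued functions, and
put
\[
\Omega:=L^2(\bR)\setminus Z,\qquad\delta(x):=\dist(x,Z).
\]

\begin{lemma}[Contractibility]\label{lem:contractible}
The open set $\Omega$ is contractible.
\end{lemma}

\begin{proof}
Let $f\colon S^m\to\Omega$ be continuous, with $m\ge0$. By compactness,
$\delta\circ f$ has a positive minimum, and $f\cdot1_{[-N,N]}\to f$ uniformly as
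$N\to\infty$. So for large $N$, the map $f$ is linearly homotopic in $\Omega$ to
$f':=f\cdot1_{[-N,N]}$. The homotopies $f'+\frac t2\,1_{[N,N+1]}$ and
$(1-t)f'+\frac12\,1_{[N,N+1]}$, with $0\le t\le1$, stay in $\Omega$ and join $f'$
to a constant. Thus $\Omega$ is weakly contractible. For an open subset of
Hilbert space this implies contractibility~\cite{Palais}.
\end{proof}

\begin{lemma}[Second-order rigidity]\label{lem:constant}
Let $F\colon\Omega\to\bR$ be twice Fr\'echet differentiable. If $F(x+1_I)=F(x)$
for all $x\in\Omega$ and all dyadic intervals $I$, then $F$ is constant.
\end{lemma}

\begin{proof}
Fix $x$, and let $p\in L^2(\bR)$ be the gradient of $F$ at $x$. We have
$\norm{1_I}^2=|I|$. The quadratic terms in the Taylor expansions of
$F(x\pm1_I)$ agree, so
\[
0=F(x+1_I)-F(x-1_I)=2\int_Ip+o(|I|)
\]
as $|I|\to0$, uniformly in the position of $I$. Subdividing a fixed dyadic
interval $J$ into smaller and smaller dyadic intervals gives $\int_Jp=0$. Hence
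$p=0$. Since $\Omega$ is connected, $F$ is constant.
\end{proof}

\begin{remark}[The threshold in the model]
The function $x\mapsto\int_\bR\sin^2(\pi x(t))\,dt$ is positive on $\Omega$ and
invariant under $Z$. Its gradient $\pi\sin(2\pi x)$ is Lipschitz. Dividing the
flat metric by this function gives a $C^{1,1}$ metric on $\Omega$ that is
invariant under $Z$ and under all affine changes of the variable $t$.
\end{remark}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:flexibility}]
By Theorem~\ref{thm:EE}, $\cM$ is diffeomorphic to an open set $U\subset\cH$,
and we may assume that $B_4\subset U$. Fix a unit vector $y_0$ and put
$U':=U\setminus\overline B(y_0,\frac12)$. Both $U'$ and $U$ deformation retract
onto $U\setminus B(y_0,\frac34)$. For $U'$ one uses radial projection. For $U$
one uses that a closed ball in infinite dimensions retracts onto its
boundary~\cite{Dugundji}. The open set
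\[
\cN:=\{(x,y)\in\Omega\times\cH:\ y/\delta(x)\in U'\}\subset L^2(\bR)\oplus\cH
\]
is homeomorphic to $\Omega\times U'$ and contains $\Omega\times\{0\}$. By
Lemma~\ref{lem:contractible} and Theorem~\ref{thm:EE}, it is diffeomorphic to
$\cM$. We work on $\cN$.

\smallskip
\noindent\emph{The group.}
Let $\Gamma$ be generated by
\begin{gather*}
\gamma_1(x,y)=(x+1_{[0,1]},\,y),\qquad
\gamma_2(x,y)=(x(\cdot-1),\,y),\\
\gamma_3(x,y)=(x(\cdot/2),\,\sqrt2\,y).
\end{gather*}
The first components of all three maps preserve $Z$. The maps $\gamma_1$ and
$\gamma_2$ are isometries, and $\gamma_3$ multiplies distances by $\sqrt2$. So
all three preserve $y/\delta(x)$, and $\Gamma$ acts on $\cN$. The group of linear
parts is generated by $\gamma_2$ and $\gamma_3$. It is solvable because
$\gamma_3\gamma_2\gamma_3^{-1}=\gamma_2^2$, so $\Gamma$ is solvable. Conjugating
$\gamma_1$ by $\gamma_3^m\gamma_2^j$ gives the translation by
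$(1_{[2^mj,2^m(j+1)]},0)$.

\smallskip
\noindent\emph{The metrics.}
Let $g_1$ be the flat metric. Choose a smooth function
$\chi\colon[0,\infty)\to[0,1]$ with $\chi'(0)\ne0$ and $\chi=0$ on
$[\frac14,\infty)$. Define
\[
a(x,y):=
\begin{cases}
1+\chi\bigl(\bigl\lVert y/\norm y-y_0\bigr\rVert^2\bigr),&\norm y>\delta(x),\\
1,&\norm y\le\delta(x),
\end{cases}
\qquad
g_2:=\norm{dx}^2+a^{-2}\norm{dy}^2 .
\]
At a point of $\cN$ with $\norm y=\delta(x)$, the vector $y/\norm y$ lies in
$U'$. Its distance from $y_0$ therefore exceeds $\frac12$, and $a=1$ nearby. So
$a$ is smooth on $\cN$. It is also $\Gamma$-invariant. Hence $\gamma_1,\gamma_2$
are isometries of both metrics, and $\gamma_3^*g_i=2g_i$.

\smallskip
\noindent\emph{Proof of \textup{(i)}.}
Fix $x\in\Omega$ and put $t:=2\delta(x)$. Near $(x,ty_0)\in\cN$, the function $a$
depends only on $y$, so $g_2$ is the product of a flat metric and $a^{-2}g_0$. At
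$ty_0$ we have $da=0$, and $d^2a=2\chi'(0)t^{-2}g_0$ on $y_0^\perp$.
By~\eqref{eq:curvature}, planes in $y_0^\perp$ have nonzero curvature there.
Choose $g_2$-orthonormal vectors $e_1,e_2\in L^2(\bR)$ and
$e_3,e_4\in y_0^\perp$. Their sectional curvatures satisfy
$k_{12}=k_{13}=k_{24}=0$ and $k_{34}\ne0$. A curvature tensor of the form
$g_2\wedge P$ would satisfy $k_{12}+k_{34}=k_{13}+k_{24}$. So $g_2$ is not
locally conformally flat, by~\eqref{eq:curvature}.

\smallskip
\noindent\emph{Proof of \textup{(ii)}.}
For $g_2$ this follows from (i). A conformal diffeomorphism from $\bS$ or $\cH$
onto $(\cN,g_1)$ would be M\"obius by Theorem~\ref{thm:liouville}, and its image
would omit at most one point of the sphere. But $\cN$ omits $Z\times\cH$.

\smallskip
\noindent\emph{Proof of \textup{(iii)}.}
Suppose that $Fg_i$ is $\Gamma$-invariant, with $F>0$ twice Fr\'echet
differentiable. The translations by $(1_I,0)$, for $I$ dyadic, belong to $\Gamma$
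and are isometries of $g_i$, so they preserve $F$. By Lemma~\ref{lem:constant},
$F$ is constant on $\Omega\times\{0\}$. But $\gamma_3$ preserves
$\Omega\times\{0\}$ and satisfies $F\circ\gamma_3=F/2$. This contradicts $F>0$.
\end{proof}

\end{document}
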